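# The contact process on sparse random graphs dies out in polynomial time up to the critical curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nam, Nguyen and Sly conjectured that, on sparse Erdős–Rényi graphs and configuration models, the extinction time of the contact process jumps from polynomial to exponential at the survival threshold $\lambda_1$ of the limiting Galton–Watson tree. They proved exponential survival above $\lambda_1$. Just below $\lambda_1$, the best bound for non-regular graphs was $e^{o(n)}$. We prove a polynomial bound in the whole open region below the critical curve. For $G(n,d/n)$ this determines the phase diagram off a single monotone curve in the $(d,\lambda)$-plane, and proves the conjecture for all but countably many $d$. The same holds along the exponential family through any non-regular degree law with an exponential tail.

## 1. Introduction

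In the contact process with rate $\lambda$, infected vertices recover at rate 1 and transmit along each edge at rate $\lambda$. Let $\tau_n$ be the extinction time on a random graph with $n$ vertices, all initially infected. "With high probability" (whp) refers to the graph and the process together.

Sivakoff [S] showed that on $G(n,p)$ with $np=n^a$ the process survives exponentially long if $\lambda np>1$. If $\lambda np<1$, it is dominated by a subcritical branching process. When the mean degree is bounded this comparison is no longer sharp, and rare dense regions hold the infection for a long time even for small $\lambda$. The basic question is whether a single threshold still separates fast extinction from exponential survival.

Let $\mu$ be a law on $\{0,1,\dots\}$ with mean $\bar\mu$, and put
$$\nu(k)=(k+1)\mu(k+1)/\bar\mu,\qquad m=\sum_k k\nu(k).$$
We assume $m>1$, the condition for a giant component. Let $G_n$ be the configuration model with i.i.d. degrees of law $\mu$, conditioned to have an even sum. Let $T$ be the Galton–Watson tree with offspring law $\nu$. Let $\lambda_1$ be the infimum of the rates at which the process started at the root of $T$ survives with positive probability. Define
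$$\lambda_c^-=\sup\{\lambda:\ \tau_n\le n^A\text{ whp for some }A\},\qquad 
\lambda_c^+=\inf\{\lambda:\ \tau_n\ge e^{an}\text{ whp for some }a>0\}.$$

**Conjecture** ([NNS, Conjecture 4]). $\lambda_c^-=\lambda_c^+=\lambda_1$.

### Previous results

- The conjecture holds for random regular graphs (Lalley–Su [LS], Mourrat–Valesin [MV]).
- If $\mu$ has no exponential moment, all three thresholds vanish. Otherwise they are positive (Huang–Durrett [HD], Bhamidi–Nam–Nguyen–Sly [BNNS]).
- Nam, Nguyen and Sly [NNS, Theorem 5] proved
$$\lambda_c^+\le\lambda_1\le 1/(m-1).\tag{1}$$
They also showed $\lambda_c^-\sim1/m$ for concentrated degree laws as $m\to\infty$.
- On $G(n,d/n)$, Nguyen and Sly [NS] showed $\tau_n=n^{\lambda^{2+o(1)}}$ for small $\lambda$. So a polynomial upper bound is the right order.
- Jahnel, Lüchtrath and Mönch [JLM] showed that the extinction time is $e^{o(n)}$ for $\lambda<\lambda_1$.

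These results leave room for an intermediate phase with, for example, stretched exponential extinction times.

### New results

From now on $\mu$ has an exponential moment. Write $\lambda_1(d)$ for the threshold of the Poisson$(d)$ tree. It is nonincreasing in $d$, and $\lambda_1(d+)$ denotes its right limit.

**Theorem 1.** *Let $d>1$ and $\lambda<\lambda_1(d+)$. There is $A<\infty$ such that $\tau_n\le n^A$ whp on $G(n,d/n)$. Consequently $\lambda_c^-=\lambda_c^+=\lambda_1(d)$ for all $d>1$ outside a countable set.*

Together with (1), this shows that the graph of $d\mapsto\lambda_1(d)$, with any jumps filled in, separates a polynomial phase from an exponential phase.

For general $\mu$, let $\mu_\beta(k)\propto\beta^k\mu(k)$. Here $\beta$ ranges over the open interval, containing 1, on which $\mu_\beta$ has an exponential moment and $m>1$. The Poisson, binomial and negative binomial families arise in this way, as do mixtures of two given degrees.

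**Theorem 2.** *Suppose $\nu$ is not a point mass. For every $\beta$,*
$$\lim_{\beta'\downarrow\beta}\lambda_1(\mu_{\beta'})\le\lambda_c^-(\mu_\beta)\le\lambda_c^+(\mu_\beta)\le\lambda_1(\mu_\beta).$$
*In particular, the conjecture holds for $\mu_\beta$ for all but countably many $\beta$.*

**Theorem 3.** *The conjecture holds for every $\mu$ supported in $\{0,\dots,D\}$ with $m\ge1+2\sqrt{D-1}$.*

We do not prove that $\lambda_1$ is continuous in $d$ or $\beta$. At a jump, if one exists, Theorems 1 and 2 leave the conjecture open. We make no claim about the critical curve itself.

All three theorems follow from one criterion. Put $\hat\nu(k)=(k+1)\nu(k+1)/m$. Form a tree $T^{\mathbb Z}$ from the line $\mathbb Z$ by joining each integer to the roots of a $\hat\nu$-distributed number of copies of $T$, all independently. Let $p_k(\lambda)$ be the probability, averaged over $T^{\mathbb Z}$, that the process started at $0$ ever infects $k$.

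**Theorem 4.** *Suppose that for some $\lambda'>\lambda$ and $c>0$,*
$$m^kp_k(\lambda')\le e^{-ck}\quad\text{for all }k\ge1.\tag{H}$$
*Then, at rate $\lambda$, there is $A<\infty$ such that $\tau_n\le n^A$ whp.*

### Method

Near criticality the infection travels a distance $C\log n$ with $C$ large, far beyond the range in which $G_n$ looks like a tree. Whether it crosses a path also depends on the branches attached to that path.

We show that a branch with a short memory can be cut off at the price of a small increase in $\lambda$ (Section 3). The other branches are marked by certificates, of which there are very few (Section 4). This bounds the spread of infection by a sum over small subtrees of $G_n$ (Section 5). A first moment calculation compares that sum with the Galton–Watson tree (Section 6).

## 2. Estimates on trees

We use the graphical representation, monotonicity, self-duality and the Harris inequality; see [L]. Write $P_G(A\to x)$ for the probability that the rate-$\lambda$ process on $G$, started from $A$, ever infects $x$. Write $P'$ for rate $\lambda'$. The function $u(A)=P_G(A\to x)$ is the probability of a union of events indexed by $A$. So it is increasing and *submodular*: $u(A\cup\{v\})-u(A)$ decreases in $A$.

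The symbols $\mathbb P,\mathbb E$ refer to the random graph or tree. Roots are denoted by $o$, depth by $|v|$, and the subtree of descendants of $v$ by $T_v$. Let $T^*$ be defined like $T$, except that the root has offspring law $\mu$. We use three standard facts, with a constant $\gamma=\gamma(\lambda)$.

- **(F1)** An infected vertex infects a given vertex at distance at most $k$ within time $k$, with probability at least $e^{-\gamma k}$.
- **(F2)** On a tree with at most $k$ vertices, the process dies within unit time with probability at least $e^{-\gamma k}$.
- **(F3)** The number of vertices of depth at most $k$ in $T$ or $T^*$ has $L^q$ norm at most $C_qm^k$. Also, $\mathbb P(k\le|T^*|<\infty)$ decays exponentially in $k$.

We recall the spine decomposition [LPP]. Let $\hat T_k$ be the path $0,\dots,k$, with side trees at $0,\dots,k-1$ as in $T^{\mathbb Z}$, and with $k$ the root of a copy of $T$. Then
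$$\mathbb E\sum_{|v|=k}F(T,o,v)=m^k\,\mathbb EF(\hat T_k,0,k).$$
For $T^*$ the factor is $\bar\mu m^{k-1}$, and both $0$ and $k$ are roots of copies of $T$. That formula is symmetric in its two ends.

Adding one to a $\hat\nu$ variable gives the size-biased version of $\nu$, which dominates $\nu$. By induction on depth, a half-line of $T^{\mathbb Z}$ with its side trees can therefore be coupled to contain $T$. Hence
$$\mathbb E\sum_{v\in T,\,|v|=k}\big[P_T(o\to v)+P_T(v\to o)\big]+\mathbb E\sum_{v\in T^*,\,|v|=k}P_{T^*}(o\to v)\le Cm^kp_k(\lambda).\tag{2}$$

**Lemma 5.** *If $\lambda<\lambda_1$, then $p_k(\lambda)\le m^{-k}$ for all $k$.*

*Proof.* Suppose $p_k>m^{-k}$. For some $r\geq k$, the probability of infecting $k$ while staying within distance $r$ of $0$ has mean $p>m^{-k}$. Take $l=2r+ik$, and concatenate $i$ such crossings in the middle of $\hat T_l$. Their probabilities are increasing functions of independent offspring numbers. The strong Markov property and the Harris inequality give
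$$\mathbb EP_{\hat T_l}(0\to l)\ge(\lambda/(1+\lambda))^{2r}p^i.$$
Taking $i$ large, we find integers $l,a$ such that the process restricted to the first $al$ generations of $T$ infects on average $b>1$ vertices at depth $l$.

We now embed a branching structure, as is usual on trees (compare [H]). Select the root, with time $\sigma_o=0$. If $v$ is selected, select each descendant $w$ at distance $l$ that is reached from $(v,\sigma_v)$ within the first $al$ generations of $T_v$. Let $\sigma_w$ be the first time this happens. Neither the selection of $w$ nor $\sigma_w$ depends on $T_w$ or on the Poisson marks inside it. So the number $N_i$ of selected vertices at depth $il$ has mean $b^i$.

Consider two of these vertices whose last common selected ancestor has depth $el$. If $i>e+a+1$, let $w,w'$ be their ancestors at depth $(e+a+1)l$. The selection and the times of both $w$ and $w'$ are independent of $T_w,T_{w'}$ and their marks. By (F3), the expected number of such pairs is at most $Cb^eb^{2(i-e)}$. This bound also holds for $i\le e+a+1$, directly by (F3).

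Thus $\mathbb EN_i^2\le Cb^{2i}$, and with positive probability infinitely many vertices are infected. The mean number infected by time $t$ is at most $e^{\lambda mt}$. So the process survives, a contradiction. ∎

**Proof of Theorems 1 and 2 from Theorem 4.** The laws $\nu_\beta$ and $\hat\nu_\beta$ are exponential tilts of $\nu$ and $\hat\nu$. They increase stochastically in $\beta$, and $m_\beta$ increases strictly. If $\beta<\beta'$ and $\lambda<\lambda'<\lambda_1(\mu_{\beta'})$, then Lemma 5 gives
$$m_\beta^k\,p_k(\lambda';\mu_\beta)\le m_\beta^k\,p_k(\lambda';\mu_{\beta'})\le(m_\beta/m_{\beta'})^k.$$
This is (H). Theorem 2 follows from Theorem 4 and (1), since a monotone function has only countably many jumps. Theorem 1 is the Poisson case, because whp statements transfer from the Poisson configuration model to $G(n,d/n)$ by contiguity [NNS, Section 2.2]. ∎

**Proof of Theorem 3 from Theorem 4.** Take $\lambda<\lambda'<\lambda''<\lambda_1$, and write $P''$ for rate $\lambda''$. We claim that for some $\varepsilon>0$, on every graph,
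$$P'(y\to x)\le P''(y\to x)^{1+\varepsilon}.\tag{3}$$
This is an analogue of [G, Theorem 2.38].

It suffices to treat finite graphs. Let $u(A)=P''(A\to x)$. Adding a neighbour of $A$ multiplies $u(A)$ by at most $\Lambda=2+1/\lambda''$. So each upward jump of $u^{1+\varepsilon}$ is at most $(1+\varepsilon)\Lambda^\varepsilon u(A)^\varepsilon$ times the corresponding jump of $u$. Each downward jump is, in absolute value, at least $u(A)^\varepsilon$ times that of $u$. Choose $\varepsilon$ with $\lambda'(1+\varepsilon)\Lambda^\varepsilon\le\lambda''$. Since $u$ is harmonic at rate $\lambda''$ until $x$ is infected, $u^{1+\varepsilon}$ is superharmonic at rate $\lambda'$. This proves (3).

By (1), $\lambda''\le1/(2\sqrt{D-1})$. On a tree of maximal degree $D$, the sum of $(D-1)^{-\operatorname{dist}(z,x)/2}$ over infected $z$ is then a supermartingale until $x$ is infected. Thus $P''(0\to k)\le(D-1)^{-k/2}$ on $T^{\mathbb Z}$. Now (3) and Lemma 5 give $m^kp_k(\lambda')\le(D-1)^{-\varepsilon k/2}$. Apply Theorem 4 and (1). ∎

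The rest of the paper proves Theorem 4, so we assume (H).

For a vertex $x$ of a rooted tree, integers $a\le b/2$ and $t\in[1,\infty]$, define
$$e_x(t)=\sum_{w\in T_x:\ |w|-|x|<a}P_{T_x}\big(\text{the process from }w\text{ reaches depth }|x|+b,\text{ or has }x\text{ infected at some time}\ge t\big).$$
For $t=\infty$ only the first alternative counts. This quantity depends only on the first $b$ generations of $T_x$.

**Lemma 6.** *There are $C,\kappa>0$, independent of $a,b,t$, such that in $T$ we have $\mathbb Ee_o(t)\le Cm^ae^{-cb/4}+Ct^{-\kappa}$.*

*Proof.* First we bound the averaged probability that the process from the root of $T^*$ survives to time $t$. Let $k=\lfloor\varepsilon\log t\rfloor$ with $\varepsilon$ small. By (2), the process reaches depth $k$ with probability at most $Ce^{-ck}$. If $T^*$ has a vertex at depth $k$, then by (F1) survival to time $t$ without reaching that depth has superpolynomially small probability. Otherwise $T^*$ is finite, and (F2) and (F3) apply. The survival probability is therefore at most $Ct^{-\kappa_0}$ for some $\kappa_0>0$.

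Let $f(G,w)\in[0,1]$ be increasing in $G$. View $T$ as the subtree of a child of the root of $T^*$. The symmetry of the spine formula and Cauchy–Schwarz give
$$\bar\mu\,\mathbb E\sum_{w\in T,\,|w|=i}f(T,w)\le\mathbb E\big[f(T^*,o)\,\#\{w\in T^*:|w|=i+1\}\big]\le Cm^i\big(\mathbb Ef(T^*,o)\big)^{1/2}.$$
Taking $f$ to be the probability of travelling distance $b/2$ gives the first term of the lemma. Taking $f$ to be the probability of survival to time $t$ shows that late infections from depths at most $i$ contribute at most $Cm^it^{-\kappa_0/2}$. Greater depths contribute at most $Ce^{-ci}$ by (2). Take $i$ to be a small multiple of $\log t$. ∎

## 3. Cutting off branches with short memory

The next lemma trades part of the graph for an increase in the rate, in the spirit of [AG]. It has no additive error, so it applies to events of very small probability.

**Lemma 7.** *Let $G_0$ be a subtree of a finite tree $G$. Let $B_i$ be the components of $G\setminus G_0$, with $B_i$ attached by an edge from $v_i\in G_0$ to $x_i\in B_i$. Let $S$ be a subtree containing $G_0$ and all $x_i$. For the process on $B_i$ started from $x_i$, let $\tau_i$ be the extinction time and $F_i$ the event that it leaves $S$. If*
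$$2\lambda^2\sum_iE[\tau_i]\,E[\tau_i;F_i]\le\delta:=1-\lambda/\lambda',$$
*then $P_G(y\to x)\le P'_S(y\to x)$ for all $x,y\in G_0$.*

*Proof.* Delete the recovery marks at $x$. For $A\subset S$ put
$$u(A)=P'_S(A\to x),\qquad\psi_i(A)=u(A\cup\{v_i\})-u(A),\qquad\Pi(A)=\sum_{a\in A\setminus\{x\}}\big[u(A)-u(A\setminus\{a\})\big].$$
Since $u$ is harmonic at rate $\lambda'$, the rate-$\lambda$ generator on $S$ sends $u$ to $-\delta\Pi$.

Let $\xi$ be the process on $G$ from $y$. Let $\zeta$ be the process on $S$ from $y$ that uses the same marks, with one extra rule: an arrow $x_i\to v_i$ infects $v_i$ whenever $x_i\in\xi$. Then $\zeta\subset\xi$, the two agree on $G_0$, and $\zeta$ is monotone in the marks. Dynkin's formula gives
$$Eu(\zeta_{t_*})=u(\{y\})-\delta\int_0^{t_*}E\Pi(\zeta_t)\,dt+\lambda\sum_i\int_0^{t_*}E[\psi_i(\zeta_t);x_i\in\xi_t\setminus\zeta_t]\,dt.\tag{4}$$

Suppose $x_i\in\xi_t\setminus\zeta_t$. Then at some time $s<t$ there is an arrow $v_i\to x_i$ with $v_i\in\zeta_s$. It is followed by an infection path in $B_i$ from $(x_i,s)$ to $(x_i,t)$ that leaves $S$. Let $f_i(t-s)$ be the probability that such a path exists.

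Sum over the arrow using the Mecke formula. Removing the inserted arrow can only increase $\psi_i(\zeta_t)$. Given the marks up to time $s$, the path event is increasing and $\psi_i(\zeta_t)$ is decreasing. By the Harris inequality,
$$E[\psi_i(\zeta_t);x_i\in\xi_t\setminus\zeta_t]\le\lambda\int_0^tf_i(t-s)\,E[\psi_i(\zeta_t);v_i\in\zeta_s]\,ds.$$

If $v_i\in\zeta_s$, then $\psi_i(\zeta_s)=0$. By submodularity, $\psi_i$ can increase only at a recovery. At a recovery,
$$\psi_i(A\setminus\{a\})-\psi_i(A)\le u(A)-u(A\setminus\{a\}).$$
Hence $E[\psi_i(\zeta_t);v_i\in\zeta_s]\le\int_s^tE\Pi(\zeta_r)\,dr$. The last term of (4) is therefore at most
$$\lambda^2\sum_i\int_0^\infty\!\!\int_0^\infty f_i(a+b)\,da\,db\ \cdot\int_0^{t_*}E\Pi(\zeta_r)\,dr.$$

Split a path of duration $a+b$ at time $a$, and reverse its second part. By independence and self-duality,
$$f_i(a+b)\le P(F_i,\tau_i>a)P(\tau_i>b)+P(\tau_i>a)P(F_i,\tau_i>b).$$
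So the double integral is at most $2E[\tau_i]E[\tau_i;F_i]$. Now (4) gives $P(x\in\xi_{t_*})\le Eu(\zeta_{t_*})\le u(\{y\})$. Let $t_*\to\infty$. ∎

**Lemma 8.** *On a finite graph, let $\tau$ be the extinction time from $x$. Let $q(t)$ be the probability that, starting from full infection, $x$ is infected at some time $\ge t$. If $q(t_0)\le1/2$, then for every event $F$ and every $t$,*
$$E\tau\le2t_0,\qquad E[\tau;F]\le tP(F)+2t_0q(t).$$

*Proof.* By duality, $E(\tau-t)_+$ is the expected time that $x$ spends infected after time $t$, starting from full infection. The strong Markov property and monotonicity bound it by $q(t)E\tau$. Both claims follow. ∎

## 4. Certificates

### Parameters

Let $L$ be a large integer, and put
$$\Delta=(2m)^L,\qquad t_0=\Delta^{3/\kappa},\qquad\theta=(t_0\Delta)^{-2},\qquad t_1=(\Delta^3/\theta)^{1/\kappa}.$$
These are all exponential in $L$. So we can fix integers $\rho$ and $r\ge2\rho+1$, independent of $L$, with
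$$e^{-c\rho L}\le\theta\Delta^{-5},\qquad m^{\rho L}e^{-c(r-1)L/4}\le\Delta^{-3}\theta/t_1.$$
Put $R=rL$, and define $e_x$ with $a=\rho L$ and $b=R-L$. Call $x$ *locally bad* if
$$e_x(t_0)>1/4,\quad\text{or}\quad e_x(t_1)>\theta,\quad\text{or}\quad e_x(\infty)>\theta/t_1.$$
By Lemma 6, the root of $T$ is locally bad with probability at most $C\Delta^{-3}$.

Four more integers $j,j',h,g$, with $r\le j\le j'$, will be chosen in Section 6 in that order. They do not depend on $L$. Constants $C$ may depend on them, but never on $L$ or $n$. Put $M_h=1$, $M_i=(h+gM_{i+1})^h$ and $M=M_0$.

### Definitions

Consider an ordered rooted tree. A *node of level $i$* is a vertex at depth $iL$, where $0\le i\le h$. The *successors* of a node are its descendants at the next level.

A *skeleton with top $x$* is a finite set $H$ of nodes of level below $h$ such that $x\in H$ and every other member is a successor of a member. Write $[x,z]$ for the chain of nodes from $x$ to its descendant $z$.

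Let $B(x)$ and $N(x)$ be the sets of descendants of $x$ at distance less than $L$ and less than $R$, respectively. Both include $x$. Put $N(H)=\bigcup_{x\in H}N(x)$.

Give each node $z$ independent uniform $[0,1]$ *labels* $U_{1,z},\dots,U_{h,z}$. The *data* of a skeleton $H$ consist of the ordered tree $N(H)$ with $H$ marked, the number of children of each vertex of $N(H)$, and the labels of the nodes of $H$.

We make three definitions by downward induction on the level $i<h$ of $x$. For $i=0$ only the first is needed.

1. A *decoration* of $[x,z]$ is a skeleton with top $x$ and at most $M_i$ nodes that is a union of $[x,z]$ and of certificates with tops strictly below $x$.

2. If $x$ is locally bad, then $\{x\}$ is a *witness at $x$*. A decoration $H$ of $[x,z]$ is also a witness at $x$ if $z$ is at least $\rho$ levels below $x$ and
$$U_{i,z}\le L^2\theta^{-1}\pi(H,z),\qquad\text{where }\pi(H,z)=\sum_{w\in B(z)}P'_{N(H)}(w\to x).$$

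3. Let $H$ be a skeleton with top $x$. Keep its data, and resample the rest of the subtree of $x$ with offspring law $\nu$ and fresh labels. Let $\Phi(H)$ be the expected number of witnesses at $x$ that contain $H$. A *certificate at $x$* is an inclusion-minimal skeleton with top $x$ and $\Phi\ge1$.

Each of these properties is determined by the data of the skeleton. A witness has $\Phi\ge1$, so **every witness contains a certificate with the same top**. Certificates of level $i$ have at most $M_i$ nodes, and involve only labels $U_{i',z}$ with $i'\ge i$.

When one witness exists there may be very many. Passing to certificates removes this clustering. The use of conditional expectations for this purpose is borrowed from polynomial concentration [KV].

**Lemma 9.** *In $T^*$, let $X_x$ be the number of certificates at a given node $x$ of level at least 1. For every integer $q\geq 1$,*
$$\mathbb EX_x^q\le C_q\Delta^{-3}.\tag{5}$$
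*Moreover, for every $k$,*
$$\Gamma(k):=\mathbb E\sum_{z:\,|z|\ge k}\ \sum_{K\text{ decoration of }[o,z]}P'_{N(K)}(o\to z)\le C\Delta e^{-ck}.\tag{6}$$

*Proof.* Let $x$ have level $i\ge0$, and assume (5) at all levels greater than $i$. It is trivial at level $h$.

*Counting decorations.* For a node $v$ in the subtree of $x$, let $Y_v$ be the total number of certificates at its successors. Given their number $Z$, the summands are i.i.d. So, by (F3),
$$\mathbb EY_v^q\le C_q\sum_{l=1}^q\mathbb E[Z^l]\Delta^{-3l}\le C_q'.$$
Thus $Y=\max_vY_v$ satisfies $\mathbb EY^q\le C_qm^{hL}$ for every $q$. Since $L^q$ norms increase with $q$, every fixed moment of $Y$ is at most $e^{o(L)}$.

A decoration is obtained from $[x,z]$ by adding at most $M$ certificates, each at a successor of a node already present. So each chain has at most $Q=(1+MY)^M$ decorations, and every fixed moment of $Q$ is at most $e^{o(L)}$.

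Let $V$ be any random variable between $0$ and the number of nodes in the subtree of $x$. Splitting according to whether $Q\le\Delta$ and using Cauchy–Schwarz, we get
$$\mathbb E[VQ]\le\Delta\,\mathbb EV+C_Ae^{-AL}\quad\text{for every }A.\tag{7}$$
For $i=0$, this and (2) give (6). Now let $i\ge1$.

*The first moment.* Let $V$ count the nodes $z$ at least $\rho$ levels below $x$ with
$$U_{i,z}\le L^2\theta^{-1}\sum_{w\in B(z)}P'_{T_x}(w\to x).$$
By (2), $\mathbb EV\le CL^2\theta^{-1}e^{-c\rho L}\le C\Delta^{-4}$. By (7) and the bound on local badness, the expected number of witnesses at $x$ is at most $C\Delta^{-3}$. A witness has at most $2^M$ subsets, so
$$\mathbb EX_x\le\mathbb E\sum_H\Phi(H)\le C\Delta^{-3}.$$

*Higher moments.* Given the data of a skeleton $H$ with top $x$, the expected number of certificates at $x$ containing $H$ is at most $2^M$. Indeed, if $\Phi(H)<1$, the preceding argument bounds it by $2^M\Phi(H)$. If $\Phi(H)\ge1$, minimality leaves $H$ as the only candidate.

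Let $H^*$ be a union of $q$ certificates at $x$. Classify any further certificate by its intersection $H$ with $H^*$. There are at most $2^{qM}$ classes. The remainder of the certificate lies in subtrees rooted at successors of $H$ outside $H^*$. About these subtrees, the data of $H^*$ reveal nothing beyond the data of $H$. Therefore $\mathbb EX_x^{q+1}\le2^{(q+1)M}\mathbb EX_x^q$, which proves (5). ∎

## 5. Reduction to small subtrees of the graph

Fix a vertex $y$ of $G_n$. Let $\mathcal T$ be the universal cover, that is, the tree of non-backtracking walks from $y$. We order it by numbering the half-edges at each vertex, and call its root $y$ too.

The extinction time from $y$ on $\mathcal T$ stochastically dominates that on $G_n$, as in [MV]. To couple them, keep one infected lift of each infected vertex, and let the vertex use that lift's recovery marks and outgoing arrows.

Call $S\subset\mathcal T$ *injective* if its vertices project to distinct vertices of $G_n$. Let $\|S\|$ be the total number of children of vertices of $S$.

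Put $J=jL$ and $J'=j'L$. In this section we assume that $\{v:|v|<J'\}$ is injective. A skeleton $K$ with top $y$ is *admissible* if
$$N^+(K)=N(K)\cup\{v:|v|<J\}$$
is injective. In particular, $\{y\}$ is admissible. Define two events.

- $\mathcal G_1$: Whenever $|v|\le hL$ and $L\le l\le J$, the following holds. If $S$ is an initial segment, in breadth-first order, of the descendants of $v$ at distance less than $l$, and $S$ together with the ancestors of $v$ is injective, then $\|S\|\le(2m)^l$.
- $\mathcal G_2$: No admissible skeleton contains $g$ certificates whose tops are distinct successors of one node.

The event $\mathcal G_1$ does not involve the labels. On it, each node of an admissible $K$ has at most $\Delta$ successors, and
$$\|N^+(K)\|\le(2m)^J+|K|(2m)^R.\tag{8}$$

Call $(K,z)$ *terminal* if $K$ is an admissible decoration of $[y,z]$ and either $z$ has level $h-1$, or $K\cup\{x\}$ is inadmissible for some successor $x$ of $z$. Put
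$$\Sigma=\sum_{(K,z)\text{ terminal}}P'_{N(K)}(y\to z).$$
Let $\Theta$ be the probability that the rate-$\lambda$ process on $\mathcal T$ from $y$ reaches depth $hL$.

**Proposition 10.** *For all large $L$, on $\mathcal G_1$ we have $\Theta\le2\,\mathbb E_U[\Sigma+\mathbf 1_{\mathcal G_2^c}]$, where $\mathbb E_U$ averages over the labels.*

*Proof.* **Step 1: an exploration.** Let $K$ be admissible, and let $x\notin K$ be a successor of a node of $K$. The *exploration from $(K,x)$* is defined recursively.

1. If $K\cup\{x\}$ is not an admissible skeleton, stop. This includes the case that $x$ has level $h$.
2. Otherwise call $x$ an *entry*, and set $A=\{x\}$. Look for a certificate whose top is a successor of a node of $A$, lies outside $A$, and whose union with $K\cup A$ is admissible. Add the first such certificate, in a fixed order, to $A$. Repeat until none exists.
3. *Accept* every $z\in A$, and put $K_z=K\cup A$. Explore from $(K\cup A,x')$ for every successor $x'\notin A$ of a node of $A$.

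The main exploration is the one from $(\emptyset,y)$. In it, all nodes of each $K_z$ are accepted. An accepted successor of $K_z$ that lies outside $K_z$ is an entry.

Let $x$ be an entry of level $i$, and let $z\in\mathcal T_x$ be accepted. Then $H_z=K_z\cap\mathcal T_x$ is a union of $[x,z]$ and of certificates with distinct tops strictly below $x$. Let $n_l$ be its number of nodes of level at most $l$. On $\mathcal G_2$ we have $n_{l+1}\le h+gM_{i+1}n_l$. Hence $|H_z|\le M_i$, and $H_z$ is a decoration of $[x,z]$.

**Step 2: a good event for the labels.** Fix a pair $(K,x)$ as above with $|K|\le M$, and let $i$ be the level of $x$. The exploration from $(K,x)$ uses only labels $U_{i',\cdot}$ with $i'>i$. Let $z$ range over its accepted nodes at least $\rho$ levels below $x$. Call $(K,x)$ *unlucky* if
$$\sum_z\pi(H_z,z)>\theta\qquad\text{but}\qquad U_{i,z}>L^2\theta^{-1}\pi(H_z,z)\text{ for all such }z.$$
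By independence, this has probability at most $e^{-L^2}$. On $\mathcal G_1$ there are at most $(1+M\Delta)^{M+1}=e^{O(L)}$ pairs. So the event $\mathcal G_3$ that no pair is unlucky has probability at least $1/2$.

Since $\Theta\le1$ does not depend on the labels, it suffices to show $\Theta\le\Sigma$ on $\mathcal G_2\cap\mathcal G_3$.

**Step 3: entries have short memory.** Let $\Omega$ be the union of $B(z)$ over the accepted nodes of the main exploration. Put $\Omega_x=\Omega\cap\mathcal T_x$. For an entry $x\ne y$, consider the process on $\Omega_x$ from $x$. Let $\tau$ be its extinction time and $F$ the event that it reaches distance $R-L$. We claim
$$E[\tau]\,E[\tau;F]\le10\Delta^{-2}.\tag{9}$$

Assume (9) for all entries strictly below $x$, and let $z\in\mathcal T_x$ be accepted. Apply Lemma 7 with
$$G=\Omega_x,\qquad G_0=\bigcup_{v\in H_z}B(v),\qquad S=\Omega_x\cap N(H_z).$$
There are at most $M\Delta$ branches. Each is $\Omega_{x'}$ for an entry $x'$, and $S$ contains its vertices at distance less than $R-L$ from $x'$. For large $L$ we have $20\lambda^2M/\Delta\le\delta$. Hence
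$$P_{\Omega_x}(w\to w')\le P'_{N(H_z)}(w\to w')\quad\text{for }w,w'\in G_0.\tag{10}$$

Let $(K,x)$ be the pair from which $x$ was explored. By the stopping rule, no certificate at $x$ can be added admissibly to $K$. Hence no witness at $x$ can be added admissibly either.

Now $K\cup\{x\}$ and $K\cup H_z=K_z$ are admissible. So $x$ is not locally bad, and no $H_z$ is a witness. As $(K,x)$ is not unlucky, (10) gives
$$\sum_{w\in\Omega_x:\ |w|-|x|\ge\rho L}P_{\Omega_x}(w\to x)\le\sum_z\pi(H_z,z)\le\theta.$$
In the notation of Lemma 8, this yields $q(t)\le e_x(t)+\theta$. Thus $q(t_0)\le1/2$ and $q(t_1)\le2\theta$. Also $P(F)\le e_x(\infty)\le\theta/t_1$. Lemma 8 gives
$$E[\tau]\,E[\tau;F]\le2t_0(\theta+4t_0\theta)\le10\Delta^{-2},$$
which proves (9).

**Step 4: leaving $\Omega$.** To reach depth $hL$, the infection must leave $\Omega$. Before doing so it infects, within $\Omega$, an accepted node $z$ with a successor that is not accepted. The pair $(K_z,z)$ is then terminal. By (9), inequality (10) also holds for $x=y$. So $P_\Omega(y\to z)\le P'_{N(K_z)}(y\to z)$. Summing over $z$ gives $\Theta\le\Sigma$. ∎

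## 6. The first moment

Let $\mathcal D$ be the event that all degrees are at most $\log^2n$ and their sum is at least $\bar\mu n-n^{2/3}$. It holds whp.

Let $I(y)$ be the largest $l\le\infty$ such that $\{v\in\mathcal T:|v|<l\}$ is injective. We study $y$ at the scale
$$L(y)=\min\big(\lfloor I(y)/j'\rfloor,\,L_n\big),\qquad L_n=\Big\lfloor\frac{\log n}{10j\log(2m)}\Big\rfloor.$$
For $L=L(y)\geq 1$, the assumption of Section 5 holds, and $(2m)^J\le n^{1/10}$.

A *pattern* is a finite subtree $S$ containing the root of an ordered tree, together with the number of children of each of its vertices. Let $P^*(S)$ be the probability that $T^*$ begins with this pattern. Say that $S$ *occurs* if $\mathcal T$ begins with it and it is injective.

The children of $S$ outside $S$ are its *boundary vertices*. If $S$ occurs, they correspond to the half-edges of its projection that are not used by its edges. Call two boundary vertices *matched* if these half-edges are paired in $G_n$. If adding a boundary vertex destroys injectivity, it is matched to another boundary vertex.

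**Lemma 11.** *Let $n$ be large and $\|S\|\le n^{1/4}$.*

*(a) $\mathbb P(\mathcal D,\ S\text{ occurs})\le CP^*(S)$.*

*(b) For boundary vertices $w\ne w'$, $\ \mathbb P(\mathcal D,\ S\text{ occurs},\ w,w'\text{ matched})\le CP^*(S)/n$.*

*(c) If $\|S\|\le n^{1/5}$ and $1\le L\le L_n$, then*
$$\mathbb P(\mathcal D,\ S\text{ occurs},\ L(y)=L)\le C(1+\|S\|)^4(2m)^{20J'}P^*(S)/n.$$

*Proof.* Let $d_v$ be the prescribed degrees. There are at most $n^{|S|-1}$ choices for the projection, and $d_v$ choices for the incoming half-edge at each non-root vertex. The degrees are correct with probability at most $C\prod_v\mu(d_v)$, where $C$ accounts for the parity conditioning. On $\mathcal D$, each prescribed pairing has conditional probability at most $(\bar\mu n-2n^{2/3})^{-1}$. Since $d\mu(d)/\bar\mu=\nu(d-1)$ and $|S|=o(n^{1/3})$, we obtain (a) and (b).

For $L=L_n$, part (c) follows from (a), because $(2m)^{20J'}\ge n$.

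If $L(y)=L<L_n$, two vertices of depth less than $2J'$ have the same projection. Add the vertices on the paths to them to $S$, one at a time, and stop just before injectivity fails. This gives an occurring pattern $S'$ with a matched pair. It is the union of $S$ and two paths from the root, and $\|S'\|\le n^{1/4}$ on $\mathcal D$.

Let $Z$ be the number of vertices of $T^*$ of depth at most $2J'$. Summing (b) over $S'$ and the pair bounds the probability by
$$Cn^{-1}P^*(S)\,\mathbb E\big[Z^2(\|S\|+Z)^2\,\big|\,T^*\text{ begins with }S\big].$$
By (F3), the conditional $L^4$ norm of $Z$ is at most $C(1+\|S\|)m^{2J'}$. This proves (c). ∎

Lemma 11 bounds any expected sum over occurring patterns by the corresponding sum in $T^*$, provided the summands are nonnegative and depend only on the pattern and the labels.

**Proposition 12.** *The integers $j,j',h,g$ can be chosen so that, for all large $L\le L_n$,*
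$$\mathbb E[\Theta;\ \mathcal D,\ L(y)=L]\le Ce^{-L}/n.$$

*Proof.* Work on $\mathcal D\cap\{L(y)=L\}$, and put $W=(2m)^R$. By Proposition 10, it suffices to bound the expectation of $\Sigma$ on $\mathcal G_1$ and the probabilities of $\mathcal G_1\setminus\mathcal G_2$ and $\mathcal G_1^c$. In (i)–(iii) below we are on $\mathcal G_1$, so all patterns used have $\|S\|\le C(2m)^J\le n^{1/5}$ by (8).

**(i) Terminal pairs with $z$ of level less than $h-1$.** Some successor $x$ of $z$ makes $K\cup\{x\}$ inadmissible. Add the vertices of $N(x)\setminus N^+(K)$ to $N^+(K)$ in breadth-first order. Stop just before the first vertex $w$ that destroys injectivity. We get an occurring pattern in which $w$ is matched to a boundary vertex $w'$.

By $\mathcal G_1$, there are at most $C\Delta W$ choices of $(x,w)$. Also $|z|\ge|w|-2R$. There are two cases.

- If the parent of $w'$ has depth less than $J$, there are at most $(2m)^J$ choices of $w'$. This parent has the same projection as $w$, so $|w|\ge J'$.
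- Otherwise there are at most $(M+1)W$ choices of $w'$. Here $|w|\ge J$, since $w\notin N^+(K)$.

These bounds on the number of choices are conditions on the pattern, so we retain them when passing to $T^*$. By Lemma 11(b) and (6), the contribution to $\mathbb E\Sigma$ is at most
$$\frac Cn\,\Delta^2W\Big[We^{-c(J-2R)}+(2m)^Je^{-c(J'-2R)}\Big].$$
Choose $j$, and then $j'$, so that this is at most $Ce^{-L}/n$. These choices involve only the exponents, which do not depend on $h$ or $g$.

**(ii) Terminal pairs with $z$ of level $h-1$.** Apply Lemma 11(c) to $N^+(K)$ and use (6). The contribution is at most
$$Cn^{-1}(2m)^{24J'}\Delta e^{-c(h-1)L}.$$
Choose $h$ so that this is at most $Ce^{-L}/n$.

**(iii) The event $\mathcal G_1\setminus\mathcal G_2$.** There is an admissible skeleton consisting of a chain $[y,v]$ and certificates at $g$ distinct successors of $v$. By independence of the subtrees, (F3) and (5), the expected number of these in $T^*$ is at most $Cm^{hL}(m^L\Delta^{-3})^g$. By Lemma 11(c), the probability is at most
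$$Cn^{-1}(2m)^{24J'}m^{hL}\Delta^{-2g}.$$
Choose $g$ so that this is at most $Ce^{-L}/n$.

**(iv) The event $\mathcal G_1^c$.** For some $(v,l)$, take the shortest offending segment together with the ancestors of $v$. This is an occurring pattern $S$. On $\mathcal D$,
$$\|S\|\le(2m)^J+(hL+1)\log^2n\le n^{1/5}.$$
In $T^*$, each $(v,l)$ gives at most one such pattern, and only if $v$ has more than $(2m)^l$ descendants within distance $l$. By (F3), this happens for some $(v,l)$ with probability at most $C_qLm^{hL}2^{-qL}$, for every $q$. The sum of $(1+\|S\|)^4$ over these patterns has $L^2$ norm $e^{O(L)}$, again by (F3). For large $q$, Cauchy–Schwarz and Lemma 11(c) give the bound $Ce^{-L}/n$. ∎

## 7. Proof of Theorem 4

It remains to treat tree components and vertices near very short cycles.

**Lemma 13.** *Whp, every tree component of $G_n$ has at most $C\log n$ vertices.*

*Proof.* Condition on a degree sequence whose empirical law and mean are close to those of $\mu$. Explore a component by pairing one active half-edge at a time. Since $m>1$, there is $\varepsilon>0$ such that, for the first $\varepsilon n$ steps, the number of active half-edges dominates a random walk with bounded steps and drift at least $2\varepsilon$.

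With probability $1-o(1/n)$, this walk is at least $\varepsilon i$ at every step $i\in[C\log n,\varepsilon n]$. On that event, an exploration lasting $C\log n$ steps lasts $\varepsilon n$ steps. During its last $\varepsilon n/2$ steps it has linearly many active half-edges, so each step closes a cycle with conditional probability bounded below. A union bound over starting vertices finishes the proof. ∎

Let $\phi_D(G,y)$ be the probability that the process on $G$ from $y$ reaches distance $D$ or survives to time $D$.

**Lemma 14.** *For each fixed $\ell$,*
$$\lim_{D\to\infty}\limsup_{n\to\infty}\ n\,\mathbb E[\phi_D(G_n,y);\ \mathcal D,\ I(y)<\ell]=0.$$

*Proof.* Fix $D>\ell+1$. On $\mathcal D$, the ball of radius $D$ has polylogarithmically many half-edges. So it has two or more edges outside its breadth-first tree with probability $o(1/n)$. Otherwise, if $I(y)<\ell$, the ball is an occurring pattern with one matched pair $w,w'$, both of depth at most $\ell+1$.

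Let $T^*_{w,w'}$ be obtained from $T^*$ by deleting the subtrees of $w$ and $w'$ and joining their parents. By Lemma 11(b), the $\limsup$ is at most
$$C\,\mathbb E\sum_{w,w'}\phi_D(T^*_{w,w'},o).$$
The sum is over pairs of depth at most $\ell+1$, neither a descendant of the other. By dominated convergence, it suffices to show that the process on $T^*_{w,w'}$ almost surely infects only finitely many vertices, and hence dies out.

This graph is a finite graph $F$ with finitely many copies of $T$ attached. By (2), $\sum_vP_T(v\to o)<\infty$ almost surely in each copy. By the Harris inequality, with positive probability no infection path starting in these copies at a given time ever enters $F$. Independently, with positive probability all vertices of $F$ recover in the next unit of time and send no arrows during it.

So from any configuration there is a uniformly positive chance that $F$ is healthy forever after one unit of time. By Lévy's zero–one law, $F$ is eventually healthy. At that time the infected set is finite, and it remains inside the copies of $T$. There it infects only finitely many vertices, by (2). ∎

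**Completion of the proof.** Fix a large $L_0$. If $\tau_n>n^A$, then the process from some single vertex $y$ survives to time $n^A$. Work on $\mathcal D$ and on the event of Lemma 13.

Suppose $L=L(y)\ge L_0$. If $\mathcal T$ has a vertex at depth $hL$, apply (F1) repeatedly. Since $hL=O(\log n)$, the process on $\mathcal T$ survives to time $n^A$ without reaching that depth with probability at most $n^{-2}$, provided $A$ is large. If $\mathcal T$ has no such vertex, the component of $y$ is a tree, and Lemma 13 and (F2) give the same bound. The choice of $A$ does not depend on $L_0$. In both cases, the survival probability from $y$ is at most $\Theta+n^{-2}$.

If $L(y)<L_0$, then $I(y)<j'L_0$ for large $n$. The survival probability is then at most $\phi_D(G_n,y)$, for any fixed $D$.

Sum over $y$, and apply Proposition 12 and Lemma 14. With the probability taken over both the graph and the process,
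$$\limsup_{n\to\infty}\mathbb P(\tau_n>n^A)\le C\sum_{L\ge L_0}e^{-L}.$$
Letting $L_0\to\infty$ proves Theorem 4. ∎
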